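\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wb}{\overline}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}

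\title[A short proof of the $K$-theoretic Pieri rules]
{A short proof of the Pieri rules for the $K$-theory of cominuscule
  Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the Pieri rules of Buch and Ravikumar for
  the $K$-theory of maximal orthogonal and Lagrangian Grassmannians,
  in both their recursive and their tableau forms.  Lenart's rule in
  type A is obtained along the way.  The special Schubert classes are
  collected into one multiplicative characteristic class of the
  tautological bundle.  A computation on a projective bundle shows
  that, on an isotropic Grassmannian, multiplication by this class
  adds first a vertical strip and then a horizontal strip to a shifted
  diagram.  The rules are read off from this description.  No
  Richardson varieties, triple intersections, or dual Schubert classes
  are needed.
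\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout this paper $X$ is a {\em cominuscule Grassmannian}, that
is, one of the complex varieties $\Gr(m,n)$, $\OG(n,2n+1)$, and
$\LG(n,2n)$.  The second of these is also the even orthogonal
Grassmannian $\OG(n+1,2n+2)$.  Our purpose is to give a simple proof
of the Pieri rules for the Grothendieck ring $K(X)$.

The structure sheaves of the Schubert varieties $X^\la$ define a basis
$\{\cO^\la\}$ of $K(X)$, indexed by partitions.  The classes $\cO^p$
of partitions with one part are called special, and a Pieri rule
describes the integers $c^\nu_{\la,p}$ in the expansion
\begin{equation}\label{eqn:coef}
  \cO^p \cdot \cO^\la = \sum_\nu c^\nu_{\la,p}\, \cO^\nu .
\end{equation}
In type A these are binomial coefficients up to sign, by a theorem of
Lenart \cite{lenart}.  For the two isotropic families, the
cohomological coefficients (those with $|\nu| = |\la|+p$) were found by
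Hiller and Boe \cite{hiller.boe}, and all coefficients were determined
by Buch and Ravikumar \cite{buch.ravikumar}, both by recursions and as
signed counts of tableaux.  Their theorem is an input to the
Littlewood-Richardson rule of Clifford, Thomas, and Yong
\cite{clifford.thomas.yong}, to the work of Lewis and Marberg on dual
shifted Grothendieck polynomials \cite{lewis.marberg}, and to Arroyo's
alternative tableau rule \cite{arroyo}.

The proof in \cite{buch.ravikumar} computes Euler characteristics of
triple intersections.  A Richardson variety is mapped to projective
space, the equations of the image and the general fibers are
determined, and a consequence of Koll\'ar's vanishing theorem is
applied.  Each Pieri coefficient is then an alternating sum of Euler
characteristics, and a case analysis of these sums gives the
recursions.  General theorems about projected Richardson varieties
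\cite{billey.coskun, knutson.lam.speyer} can now replace the study of
the fibers, but the equations and the alternating sums remain, as in
the extensions \cite{ravikumar, buch.chaput.perrin}.  In the
Lagrangian case there is also a combinatorial approach.  Ikeda,
Naruse, and Numata \cite{ikeda.naruse.numata} obtain a Pieri rule for
$K$-theoretic $Q$-functions from an insertion algorithm for set-valued
tableaux, and a theorem of Ikeda and Naruse \cite{ikeda.naruse} says
that these functions represent Schubert classes.

We compute the products (\ref{eqn:coef}) directly.  A Schubert class
is the pushforward of a monomial in classes $x_1, x_2, \dots$, one for
each row of its diagram, and the special classes are encoded by a
multiplicative class $\ga(V)$ of the tautological bundle, depending on
a variable $z$.  The main step (Propositions \ref{prop:keyB} and
\ref{prop:keyC}) is that, on an isotropic Grassmannian, multiplying by
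$\ga(V)$ multiplies the monomial by
\[
  \bigl(1+(z-1)x_i\bigr) \cdot \frac{1-x_i}{1-zx_i}
\]
for every row $i$, including one new row.  In the Lagrangian case the
first factor is omitted for the new row.  The first factors add a
vertical strip to the diagram and the second factors add a horizontal
strip, by the same calculation that proves Lenart's rule.  These
strips are the primed and the unprimed boxes of the Lagrangian
tableaux.  The resulting generating function factors over the arms of
a rim, which gives the recursions.  Apart from their definition and
cell decomposition, the only fact we use about Schubert varieties is
that they have rational singularities.  The triple intersection
numbers of \cite{buch.ravikumar} are bypassed and are not computed
here.

Our tools are known.  The resolutions of Schubert varieties are those
of Kempf and Laksov \cite{kempf.laksov} and Kazarian \cite{kazarian}.
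They were used to prove $K$-theoretic Giambelli formulas by Hudson,
Ikeda, Matsumura, and Naruse \cite{himn, himn:odd} and by Anderson
\cite{anderson}, and the double structure in Lemma~\ref{lem:zeroB}
comes from these works.  Lemma~\ref{lem:push} is a form of the Gysin
formula for projective bundles \cite{buch:quiver, himn}, and
Lemma~\ref{lem:tower}(b) underlies Buch's straightening law for
Grothendieck polynomials \cite{buch:quiver}.  Pieri rules have been
derived by straightening monomials by Tamvakis \cite{tamvakis} in
cohomology and by Allman and Rim\'anyi \cite{allman.rimanyi} in the
$K$-theory of type A.  The class $\ga$ is a normalization of
Hirzebruch's $\la_y$-class, which is also the starting point of recent
Pieri rules in type A \cite{fan.guo.li.xiong}.  What we believe to be
new is the reduction of the isotropic rules to two strips.

Section~\ref{sec:ktheory} contains two lemmas about pushforwards.  In
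section~\ref{sec:typeA} we prove the strip identities and Lenart's
rule.  The orthogonal rule is Theorem~\ref{thm:B} and
Corollary~\ref{cor:B} in section~\ref{sec:typeB}, and the Lagrangian
rule is Theorem~\ref{thm:C} and Corollary~\ref{cor:C} in
section~\ref{sec:typeC}.

\section{The Grothendieck ring}\label{sec:ktheory}

Let $Y$ be a non-singular irreducible projective variety over $\C$.
We use one symbol for a vector bundle, its class in $K(Y)$, and its
pullbacks, and we apply the projection formula without comment.
Classes of rank zero are nilpotent, so they may be substituted into
power series.  For a vector bundle $F$ set $\Lambda_F(t) = \sum_j
(-t)^j \bigwedge^j F$.  We need three standard facts.\smallskip

\noindent(K1) Let $L$ be a line bundle.  If the zero scheme $Z$ of a
map $L \otimes F \to \cO_Y$ is empty or has codimension equal to the
rank of $F$, then $[\cO_Z] = \Lambda_F(L)$, by the Koszul resolution
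\cite[B.3.4]{fulton}.\smallskip

\noindent(K2) Let $\rho : \bP(A) \to Y$ be the bundle of lines in a
vector bundle of rank $m \geq 1$, with tautological line bundle $L
\subset A$.  Then $\rho_*(1) = 1$, and $\rho_*(L^j) = 0$ for $0<j<m$
\cite[Ex.~III.8.4]{hartshorne}.\smallskip

\noindent(K3) If $f : Y \to X$ maps $Y$ birationally onto a Schubert
variety $\Omega$, then $f_*(1) = [\cO_\Omega]$, since $\Omega$ has
rational singularities \cite[\S 3.4]{brion.kumar}.\smallskip

We extend scalars to $R = \Z[z,z^{-1}]$ and put $w = 1-z^{-1}$.  For a
bundle $F$ of rank $m$ define $\ga(F) = z^m \Lambda_F(w)$.  This class
is multiplicative in exact sequences and equals $1$ on trivial
bundles.  It is invertible, because $\ga(F)-1$ has rank zero.  Set
\[
  v(x) = 1+(z-1)x \qquad\text{and}\qquad
  h(x) = \frac{1-x}{1-zx} = 1 + w \sum_{j \geq 1} z^j x^j .
\]
If $L$ is a line bundle and $x = 1-L$, then
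\begin{equation}\label{eqn:line}
  \ga(L) = v(x) \qquad\text{and}\qquad \ga(L^\vee)^{-1} = h(x) .
\end{equation}

\begin{lemma}\label{lem:push}
  Let $A$ and $F$ be vector bundles of the same rank $m$ on $Y$, let
  $L$ be the tautological line bundle of $\rho : \bP(A) \to Y$, and
  set $x = 1-L$.  Then
  \[
    \frac{\ga(F)}{\ga(A^\vee)} =
    1 + \rho_*\left( \frac{z-1}{1-zx}\, \Lambda_F(L) \right) .
  \]
\end{lemma}
\begin{proof}
  If $m=0$ then $\bP(A)$ is empty and both sides are $1$.  Otherwise
  let $g$ be the left side.  The polynomial $\Lambda_F(t) - g\,
  \Lambda_{A^\vee}(t)$ vanishes at $t=w$, so it equals $(t-w) f(t)$
  with $\deg f < m$.  Taking $t=0$ gives $w f(0) = g-1$.  The map $L
  \otimes A^\vee \to \cO$ vanishes nowhere, so $\Lambda_{A^\vee}(L) =
  0$ and $\Lambda_F(L) = (L-w) f(L)$.  Since $1-zx = z(L-w)$, the
  class in parentheses is $w f(L)$.  By (K2) its pushforward is $w
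  f(0)$.
\end{proof}

Now let $X$ be a cominuscule Grassmannian, and write $V$ both for a
point of $X$ and for the tautological subbundle.  If $X = \Gr(m,n)$,
take $E = \C^n$ and $r = m$.  Otherwise $X$ consists of the isotropic
$n$-planes for a non-degenerate symmetric form on $\C^{2n+1}$ or a
symplectic form on $\C^{2n}$; we then let $E$ be a fixed isotropic
$n$-plane and allow any $0 \leq r \leq n$.  Choose a complete flag
$E_1 \subset \dots \subset E_n = E$.  A {\em strict sequence\/} of
length $r$ is a sequence of integers $\al = (\al_1 > \dots > \al_r
\geq 0)$.  The Schubert varieties of $X$ are the loci
\[
  \Omega_\al = \{ V \in X \mid \dim(V \cap E_{n-\al_i}) \geq i
  \text{ for } 1 \leq i \leq r \}
\]
with $\al_1 < n$.  On the open Schubert cell of $\Omega_\al$ all these
inequalities are equalities.  We put $\Omega_\al = \emptyset$ if
$\al_1 \geq n$.

Let $\Fl_r$ be the variety of flags $0 = U_0 \subset U_1 \subset \dots
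\subset U_r \subset E$ with $\dim U_i = i$, and define
\[
  Y_r = \{ (U_\bullet, V) \in \Fl_r \times X \mid U_r \subset V \} ,
  \qquad x_i = 1 - U_i/U_{i-1} \in K(Y_r) .
\]
In type A we have $Y_r = \Fl_r$.  In the isotropic cases $\GL(E)$ acts
on the ambient space by isometries, so $Y_r \to \Fl_r$ is locally
trivial, and its fiber is the Grassmannian of maximal isotropic
subspaces of $U_r^\perp/U_r$.  Thus $Y_r$ is always non-singular and
irreducible.  Let $\pi_r : Y_r \to X$ be the projection, and write
$x^\al = \prod x_i^{\al_i}$.

\begin{lemma}\label{lem:tower}
  {\rm(a)} For each strict sequence $\al$ of length $r$ we have
  $\pi_{r*}(x^\al) = [\cO_{\Omega_\al}]$.\smallskip

  \noindent{\rm(b)} If $1 \leq i < r$ and $g \in R[[x_1,\dots,x_r]]$
  is symmetric in $x_i$ and $x_{i+1}$, then $\pi_{r*}((1-x_i)\, g) =
  0$.
\end{lemma}
\begin{proof}
  The map $U_1 \to E$ vanishes nowhere, so $x_1^n = 0$ by (K1), and we
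  may assume that $\al_1 < n$.  Let $Z_i \subset Y_r$ be the locus
  where $U_j \subset E_{n-\al_j}$ for all $j \leq i$.  It is the
  inverse image of a tower of projective bundles in $\Fl_r$, hence
  non-singular and irreducible.  Moreover $Z_i$ has codimension
  $\al_i$ in $Z_{i-1}$, where it is the zero scheme of $U_i/U_{i-1}
  \to E/E_{n-\al_i}$.  Hence $[\cO_{Z_r}] = x^\al$ by (K1).  The map
  $Z_r \to \Omega_\al$ is bijective over the open cell, where $U_i = V
  \cap E_{n-\al_i}$.  It is therefore birational, and (K3) gives (a).

  The map $\pi_r$ factors through the $\bP^1$-bundle that forgets
  $U_i$.  The class $g$ is pulled back from the base of this bundle,
  as it is a polynomial in the exterior powers of $U_{i+1}/U_{i-1}$
  and the $x_j$ with $j \neq i,i+1$.  Since $1-x_i$ is the
  tautological line bundle, (b) follows from (K2).
\end{proof}

\section{Grassmannians of type A}\label{sec:typeA}

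We begin with two formal consequences of the relation in
Lemma~\ref{lem:tower}(b).  Fix $N \geq 1$ and let $I \subset
R[[x_1,\dots,x_N]]$ be the ideal generated by $x_1 \cdots x_{N-1}$.
It contains $x^\al$ for every strict sequence $\al$ of length $N$.
For $f, f' \in I$ write $f \equiv f'$ if $f-f'$ is a finite sum of
terms $(1-x_i)\,g$, where $1 \leq i < N$ and $g \in I$ is symmetric in
$x_i$ and $x_{i+1}$.  Such a congruence may be multiplied by any
series that is symmetric in all the variables.

The {\em shifted diagram\/} of $\al$ consists of the boxes $(i,j)$
with $i \leq j < i+\al_i$, in matrix coordinates.  If $\al \subset
\be$, then $\be/\al$ denotes the difference of the two diagrams.  We
write $|\be/\al|$, $\row(\be/\al)$, and $\col(\be/\al)$ for its
numbers of boxes, non-empty rows, and non-empty columns.  It is a {\em
  horizontal strip\/} if no two of its boxes share a column, which
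means that $\be_{i+1} < \al_i$ for $i<N$.  It is a {\em vertical
  strip\/} if no two boxes share a row.

\begin{lemma}\label{lem:strips}
  Let $\al$ be a strict sequence of length $N$.\smallskip

  \noindent{\rm(a)} We have $x^\al \prod_{i=1}^N h(x_i) \equiv
  \sum_\be z^{|\be/\al|}\, w^{\row(\be/\al)}\, x^\be$, summed over the
  strict sequences $\be$ for which $\be/\al$ is a horizontal
  strip.\smallskip

  \noindent{\rm(b)} For $0 \leq k \leq N$ we have $x^\al \prod_{i=1}^k
  v(x_i) \equiv \sum_\be z^{|\be/\al|}\, w^{\col(\be/\al)}\, x^\be$,
  summed over the strict sequences $\be$ for which $\be/\al$ is a
  vertical strip in the first $k$ rows.
\end{lemma}
\begin{proof}
  Set $f_i = x_i^{\al_i} h(x_i)$, and let $\wb f_{i+1}$ be the part of
  $f_{i+1}$ of degree less than $\al_i$.  The right side of (a) is
  $f_1 \wb f_2 \cdots \wb f_N$.  Summing a geometric series gives
  \[
    f_i \cdot (f_{i+1} - \wb f_{i+1}) = (1-x_i) \cdot
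    \frac{w\, z^{\al_i-\al_{i+1}}\, (x_i x_{i+1})^{\al_i}}
    {(1-zx_i)(1-zx_{i+1})} .
  \]
  In the product $f_1 \cdots f_N$ we may therefore replace $f_N,
  f_{N-1}, \dots, f_2$ by their truncations, in this order.  This
  proves (a).

  For (b), divide $\{1,\dots,k\}$ into maximal intervals on which
  $i+\al_i$ is constant.  Different intervals involve different
  variables and can be treated one at a time.  For an interval $[s,t]$
  we have the telescoping sum
  \[
    \prod_{i=s}^t v(x_i) = 1 + \sum_{j=s}^t w z\, x_j\,
    v(x_{j-1}) \cdots v(x_s) .
  \]
  If $j>s$, then $x^\al x_j$ is symmetric in $x_{j-1}$ and $x_j$.
  After multiplying by $x^\al$, we may thus replace $v(x_{j-1}) =
  (1-x_{j-1}) + z x_{j-1}$ by $z x_{j-1}$ in the $j$-th term.  The
  same argument then applies to $v(x_{j-2}), \dots, v(x_s)$.  So the
  interval contributes the factor $1 + \sum_j w\, z^{j-s+1} x_s \cdots
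  x_j$.  This proves (b), since adding one box to some of the first
  $k$ rows gives a strict sequence exactly when these rows form an
  initial segment of each interval, and each non-empty segment yields
  one column of $\be/\al$.
\end{proof}

Let $X = \Gr(m,n)$.  For a partition $\la$ with at most $m$ parts, set
$\cO^\la = [\cO_{\Omega_\al}]$ where $\al_i = \la_i+m-i$.  This class
is zero if $\la_1 > n-m$.  If $\nu$ corresponds to $\be$ in the same
way, then $\be_{i+1} < \al_i$ is equivalent to $\nu_{i+1} \leq \la_i$.
Hence $\be/\al$ is a horizontal strip if and only if the ordinary skew
diagram $\nu/\la$ is one.

\begin{thm}[Lenart]\label{thm:A}
  If $\theta = \nu/\la$ is a non-empty horizontal strip, then
  \[
    \sum_{p \geq 1} c^\nu_{\la,p}\, z^p =
    z^{|\theta|}\, w^{\row(\theta)-1} , \qquad\text{that is,}\qquad
    c^\nu_{\la,p} = (-1)^{|\theta|-p}
    \binom{\row(\theta)-1}{|\theta|-p} .
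  \]
  For all other $\nu$ we have $c^\nu_{\la,p} = 0$ for $p \geq 1$.
\end{thm}
\begin{proof}
  On $Y_m$ we have $V = U_m$, so $\ga(V^\vee)^{-1} = \prod h(x_i)$ by
  (\ref{eqn:line}).  Lemmas \ref{lem:tower} and \ref{lem:strips}(a)
  give $\ga(V^\vee)^{-1}\, \cO^\la = \sum_\nu z^{|\nu/\la|}
  w^{\row(\nu/\la)} \cO^\nu$, summed over horizontal strips $\nu/\la$.
  The case $\la = \emptyset$ reads $\ga(V^\vee)^{-1} = 1 + w \sum_{p
    \geq 1} z^p \cO^p$.  Substitute this and cancel $w$.
\end{proof}

In particular, a new top row of $a$ boxes multiplies the generating
function by $z^a - z^{a-1}$, which is the recursive form of the rule
in \cite[\S 3]{buch.ravikumar}.

\section{Maximal orthogonal Grassmannians}\label{sec:typeB}

Let $X = \OG(n,2n+1)$.  A strict partition $\la = (\la_1 > \dots >
\la_r > 0)$ defines the class $\cO^\la = [\cO_{\Omega_\al}]$, where
$\al_i = \la_i-1$.  This class is zero if $\la_1 > n$.

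Fix $\la$ with $r$ parts and $\la_1 \leq n$.  We use the notation of
section~\ref{sec:typeA} with $N = r+1$.  Strict sequences of length
$N$ are now regarded as strict partitions with $r$ or $r+1$ parts, by
ignoring a final zero.  Each $f \in I$ is uniquely of the form $f =
x_1 \cdots x_r\, (f_0 + x_{r+1} f_1)$ with $f_0$ independent of
$x_{r+1}$, and we set
\[
  \Phi(f) = \pi_{r*}(f_0) + (\pi_{r+1})_*(f_1) ,
\]
where $Y_{n+1} = \emptyset$.  Lemma~\ref{lem:tower} shows that
\begin{equation}\label{eqn:phi}
  \Phi(x^\nu) = \cO^\nu \ \text{ for strict $\nu$,}
  \qquad\text{and}\qquad
  \Phi(f) = \Phi(f') \ \text{ if $f \equiv f'$.}
\end{equation}
To see the second claim, let $f = (1-x_i)\,g$ with $g \in I$ symmetric
in $x_i$ and $x_{i+1}$.  For $i<r$, part (b) of the lemma applies to
both $f_0$ and $f_1$.  For $i=r$, symmetry makes $g$ divisible by
$x_{r+1}$, so $f_0 = 0$ and part (b) applies to $f_1$.

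Let $\rho : P = \bP(E/U_r) \to Y_r$ be the bundle of choices of
$U_{r+1} \subset E$, and write $L = U_{r+1}/U_r = 1-x_{r+1}$.  Then
$Y_{r+1}$ is the subvariety of $P$ where $U_{r+1} \subset V$.

\begin{lemma}\label{lem:zeroB}
  We have $\Lambda_{V/U_r}(L) = (2-x_{r+1})\, [\cO_{Y_{r+1}}]$ in
  $K(P)$.
\end{lemma}
\begin{proof}
  We may assume that $m = n-r$ is positive.  Let $Z$ be the zero
  scheme of the pairing $L \otimes V/U_r \to \cO_P$.  At a point of
  $Z$ the space $U_{r+1}+V$ is isotropic, hence equal to $V$.  So the
  support of $Z$ is $Y_{r+1}$.

  By $\GL(E)$-equivariance the pair $(P,Z)$ is locally trivial over
  $\Fl_{r+1}$, so its local equations can be found in one fiber.  At a
  point of $Z$, choose a basis $e_0, e_1, \dots, e_m$, $e'_1, \dots,
  e'_m$ of $U_r^\perp/U_r$ such that $e_1$ spans $L$, the vectors
  $e_1,\dots,e_m$ span $V/U_r$, and the only non-zero products are
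  $(e_0,e_0) = (e_i,e'_i) = 1$.  At nearby points of the fiber,
  $V/U_r$ has a basis
  \[
    u_i = e_i + s_i e_0 + \sum_j t_{ij}\, e'_j \quad (1 \leq i \leq m),
    \qquad\text{where } t_{ij} + t_{ji} + s_i s_j = 0 .
  \]
  The $s_i$ and the $t_{ij}$ with $i>j$ are local coordinates.  Since
  $(e_1,u_i) = t_{i1}$ and $t_{11} = -s_1^2/2$, the ideal of $Z$ is
  $(s_1^2, t_{21}, \dots, t_{m1})$.  Therefore $[\cO_Z] =
  \Lambda_{V/U_r}(L)$ by (K1), and the ideal $\cJ \subset \cO_Z$ of
  $Y_{r+1}$ is a line bundle on $Y_{r+1}$, locally generated by $s_1$.

  The line bundle $V^\perp/V$ is trivial, as one sees by taking
  determinants and using $\C^{2n+1}/V^\perp \cong V^\vee$.  On $Z$ the
  inclusion $U_{r+1} \subset V^\perp$ thus gives a map $L \to \cO_Z$.
  Its zero scheme is defined by $u_1 = e_1$, which on $Z$ amounts to
  $s_1 = 0$.  So $L$ surjects onto $\cJ$.  Hence $\cJ \cong
  L|_{Y_{r+1}}$ and $[\cO_Z] = (1+L)\, [\cO_{Y_{r+1}}]$.
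\end{proof}

\begin{prop}\label{prop:keyB}
  We have $\ga(V)\, \cO^\la = \Phi\bigl( x^\la \prod_{i=1}^{r+1}
  v(x_i)\, h(x_i) \bigr)$.
\end{prop}
\begin{proof}
  Since $E$ is trivial, (\ref{eqn:line}) gives $\ga(V) = \ga(V/U_r)
  \prod_{i \leq r} v(x_i)$ and $\ga((E/U_r)^\vee) = \prod_{i \leq r}
  h(x_i)$ on $Y_r$.  Lemma~\ref{lem:push} with $A = E/U_r$ and $F =
  V/U_r$ therefore says that
  \begin{equation}\label{eqn:key}
    \ga(V) = \prod_{i=1}^r v(x_i)\, h(x_i) \cdot
    \left( 1 + \rho_*\left( \frac{z-1}{1-zx_{r+1}}\,
        \Lambda_{V/U_r}(L) \right) \right) .
  \end{equation}
  Insert Lemma~\ref{lem:zeroB}, multiply by $\prod_{i \leq r}
  x_i^{\la_i-1}$, and push forward to $X$.  The result is the stated
  identity, by the definition of $\Phi$ and because
  \[
    v(x)\, h(x) = 1 + x \cdot \frac{(z-1)(2-x)}{1-zx} . \qedhere
  \]
\end{proof}

It remains to translate this formula.  A shifted skew diagram $\theta
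= \nu/\la$ is a {\em rim\/} if none of its boxes is both strictly
south and strictly east of another, or equivalently, if $\nu_{i+1}
\leq \la_i$ for all $i$.  We order the boxes $(i,j)$ of a rim by
increasing $j-i$.  The boxes before a given box are then the other
boxes weakly south-west of it.  If a box has a left or a lower
neighbor in $\theta$, then that neighbor is its predecessor.

A {\em marking\/} of a non-empty rim declares each box to be primed or
unprimed, subject to two rules: a box immediately to the right of its
predecessor is unprimed, and a box immediately above its predecessor
is primed.  A box is {\em tied\/} if it shares a side with its
predecessor and has the same mark.  The {\em weight\/} of the marking
is the product of a factor $z$ for the first box, a factor $z$ for
each tied box, and a factor $z-1$ for each remaining box.  Let
$M_\theta$ be the total weight of all markings of $\theta$.  If
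$\theta$ is a row or a column of $a$ boxes, then only the first mark
is free, and
\begin{equation}\label{eqn:straight}
  M_\theta = 2z \ \text{ for $a=1$,} \qquad
  M_\theta = z^{a-1}(2z-1) \ \text{ for $a>1$.}
\end{equation}
Define a linear operator $D$ on $z\Z[z]$ by $D(\sum_{p \geq 1} b_p
z^p) = \sum_{p \geq 1} (2b_p - b_{p+1})\, z^p$.  It doubles leading
coefficients, so it is injective.

\begin{prop}\label{prop:genB}
  The polynomial $D(\sum_{p \geq 1} c^\nu_{\la,p}\, z^p)$ equals
  $M_{\nu/\la}$ if $\nu/\la$ is a non-empty rim, and is zero for all
  other $\nu$.
\end{prop}
\begin{proof}
  Apply Lemma~\ref{lem:strips}(b) with $k = r+1$, multiply by the
  symmetric series $\prod h(x_i)$, and apply
  Lemma~\ref{lem:strips}(a).  By (\ref{eqn:phi}),
  Proposition~\ref{prop:keyB} becomes
  \begin{equation}\label{eqn:twostrips}
    \ga(V)\, \cO^\la = \sum_{\la \subset \ka \subset \nu}
    z^{|\nu/\la|}\, w^{\col(\ka/\la) + \row(\nu/\ka)}\, \cO^\nu ,
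  \end{equation}
  where $\ka$ and $\nu$ are strict sequences of length $r+1$,
  $\ka/\la$ is a vertical strip, and $\nu/\ka$ is a horizontal strip.
  In each term $\nu_{i+1} < \ka_i \leq \la_i+1$ for $i \leq r$, so
  $\nu/\la$ is a rim.

  Conversely, let $\nu/\la$ be a non-empty rim; then $\nu$ has at most
  $r+1$ parts.  A set of boxes has the form $\ka/\la$ with $\ka$ as
  above exactly when it contains the upper box of every vertically
  adjacent pair in $\nu/\la$ and omits the right box of every
  horizontally adjacent pair.  These are the sets of primed boxes of
  the markings.  The boxes that are not tied are the lowest boxes in
  the columns of $\ka/\la$ and the leftmost boxes in the rows of
  $\nu/\ka$.  As $zw = z-1$, we obtain
  \[
    \ga(V)\, \cO^\la = \cO^\la + w \sum_\nu M_{\nu/\la}\, \cO^\nu ,
  \]
  summed over non-empty rims $\nu/\la$.  For $\la = \emptyset$ the
  rims are single rows, and (\ref{eqn:straight}) gives $\ga(V) = 1 + w
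  \sum_{p \geq 1} z^p\, (2\cO^p - \cO^{p+1})$.  Substitute this and
  cancel $w$.
\end{proof}

Thus $c^\nu_{\la,p}$ vanishes unless $\la \subset \nu$, and it depends
only on $\theta = \nu/\la$ and $p$.  As in \cite{buch.ravikumar} we
denote it by $\cB(\theta,p)$, and we extend the trivial case $p=0$ by
setting $\cB(\theta,p) = \delta_{\theta,\emptyset}$ for all $p \leq
0$.

Let $\theta$ be a non-empty rim, and consider its last connected
component, boxes being connected through common sides.  If this
component is a row or a column, then it is the {\em north-east arm\/}
of $\theta$.  Otherwise the arm consists of the boxes strictly after
the last box at which the component turns, and we say that the arm is
{\em attached}.  Let $a$ be the number of boxes in the arm and let
$\wh\theta$ be the rest of $\theta$.  If $\wh\theta \neq \emptyset$,
then
\begin{equation}\label{eqn:arm}
  M_\theta = q\, M_{\wh\theta} , \quad\text{where}\quad
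  q = \begin{cases}
    z^{a-1}(z-1) & \text{if the arm is attached;} \\
    2(z-1) & \text{if it is not and $a=1$;} \\
    z^{a-2}(z-1)(2z-1) & \text{if it is not and $a>1$.}
  \end{cases}
\end{equation}
Indeed, the marks of an attached arm and of the turning box are
forced and opposite, so all boxes of the arm except its first are
tied.  An unattached arm is marked independently of $\wh\theta$ and
contributes $w$ times (\ref{eqn:straight}).

\begin{thm}[Buch and Ravikumar]\label{thm:B}
  Let $p>0$.  Then $\cB(\theta,p) = 0$ unless $\theta$ is a non-empty
  rim, in which case the following identities hold.\smallskip

  \noindent{\rm(i)} If $\wh\theta = \emptyset$, then $\cB(\theta,p) =
  \delta_{p,a}$.\smallskip

  \noindent{\rm(ii)} If the arm is attached, then $\cB(\theta,p) =
  \cB(\wh\theta,p-a) - \cB(\wh\theta,p-a+1)$.\smallskip

  \noindent{\rm(iii)} In the remaining case $\cB(\theta,p) = 0$ for
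  $p<a$, while for $p \geq a$,
  \[
    \begin{split}
      \cB(\theta,p) ={}& (2-\delta_{p,a})
      \bigl( \cB(\wh\theta,p-a) - \cB(\wh\theta,p-a+1) \bigr) \\
      &+ (1-\delta_{a,1})
      \bigl( \cB(\wh\theta,p-a+2) - \cB(\wh\theta,p-a+1) \bigr) .
    \end{split}
  \]
\end{thm}
\begin{proof}
  The first claim follows from Proposition~\ref{prop:genB}.  For a
  non-empty rim set $B_\theta = \sum_{p \geq 1} \cB(\theta,p)\, z^p$
  and $\ep_\theta = \cB(\theta,1)$.  The equation $D(B_\theta) =
  M_\theta$ says that
  \begin{equation}\label{eqn:BM}
    (2z-1)\, B_\theta = z\, (M_\theta - \ep_\theta) ,
    \qquad\text{whence}\qquad \ep_\theta = M_\theta(1/2) .
  \end{equation}
  Together with (\ref{eqn:straight}) this proves (i).  If $\wh\theta
  \neq \emptyset$, then (\ref{eqn:arm}) and (\ref{eqn:BM}) give
  \begin{equation}\label{eqn:Brec}
    B_\theta = q\, B_{\wh\theta} +
    \ep_{\wh\theta}\, z\, \frac{q - q(1/2)}{2z-1} .
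  \end{equation}
  If two boxes of a rim share a side, then removing arms repeatedly
  leads to an unattached arm with $a>1$, so $2z-1$ divides the
  polynomial $M$ of that rim.  In case (ii) this applies to
  $\wh\theta$, so $\ep_{\wh\theta} = 0$ and $B_\theta = q\,
  B_{\wh\theta}$, as claimed.

  In case (iii) the coefficient of $z^p$ in $q\, B_{\wh\theta}$ is the
  displayed expression with $2$ in place of $2-\delta_{p,a}$.  The
  last term of (\ref{eqn:Brec}) is $\ep_{\wh\theta}\, z$ if $a=1$ and
  $\ep_{\wh\theta}\, (z^a - z^{a-1})$ if $a>1$.  It accounts for
  $\delta_{p,a}$, and for $a>1$ it cancels $\ep_{\wh\theta}\,
  z^{a-1}$, the only term of $q\, B_{\wh\theta}$ of degree less than
  $a$.
\end{proof}

We consider two kinds of fillings of a rim $\theta$, both with
strictly increasing rows and columns.  A {\em KOG-tableau\/}
\cite{buch.ravikumar} has positive integer entries, and each entry is
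either $\leq$ all earlier entries or $\geq$ all earlier entries.  A
{\em marked tableau\/} has entries in $\{1'<1<2'<2<\cdots\}$; each
primed entry is $\leq$ all earlier entries, and each unprimed entry is
$\geq$ all earlier entries.  Shapes other than rims carry no tableaux.
The {\em content\/} is the set of integers that occur, with or without
a prime.  We only consider tableaux with content $\{1,\dots,p\}$ for
some $p$, and give such a tableau the weight $(-1)^{|\theta|-p} z^p$.

\begin{lemma}\label{lem:tab}
  The primes of a marked tableau of shape $\theta \neq \emptyset$ form
  a marking.  The weight of any marking is the total weight of the
  marked tableaux that induce it.
\end{lemma}
\begin{proof}
  An entry larger than its predecessor is unprimed, and an entry
  smaller than its predecessor is primed.  This gives the first claim.
  No entry lies strictly between two earlier entries, so the integers
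  occurring before any box other than the first form an interval
  $[i,j]$.  That box contains $j$ or $j+1$ if it is unprimed, and $i'$
  or $(i-1)'$ if it is primed.  Call it {\em old\/} if it contains $j$
  or $i'$, and {\em new\/} otherwise.

  Given a marking, each choice of old and new boxes defines exactly
  one filling with content of the form $\{1,\dots,p\}$.  This filling
  satisfies the inequalities with earlier entries, and its rows and
  columns increase weakly.  Two adjacent entries are equal precisely
  when the later box is tied and old.  The weight of a tableau has a
  factor $z$ for the first box and for each new box, and a factor $-1$
  for each old box.  Summing over the allowed choices gives $z$ for a
  tied box and $z-1$ for any other box after the first.
\end{proof}

\begin{cor}[Buch and Ravikumar]\label{cor:B}
  For $X = \OG(n,2n+1)$, the number of KOG-tableaux of shape $\nu/\la$
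  and content $\{1,\dots,p\}$ is $(-1)^{|\nu/\la|-p}\, c^\nu_{\la,p}$.
\end{cor}
\begin{proof}
  We may assume that $\theta = \nu/\la$ is a non-empty rim.  Let $T$
  be the total weight of its KOG-tableaux.  By
  Proposition~\ref{prop:genB} and Lemma~\ref{lem:tab}, we must show
  that $D(T)$ is the total weight $M_\theta$ of its marked tableaux.
  If the constant KOG-tableaux have total weight $bz$, where $b \in
  \{0,\pm 1\}$, then the constant marked tableaux have total weight
  $2bz$.

  In a non-constant tableau of either kind, the {\em pivot\/} is the
  first box whose entry differs from the first entry.  No two boxes
  before the pivot share a side.  In a KOG-tableau, each entry from
  the pivot on is $\leq$ all earlier entries or $\geq$ all earlier
  entries, but not both; we mark its box as primed in the first case
  and unprimed in the second.  These marks obey the two rules for
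  markings.

  Fix the position of the pivot and the marks from the pivot on.  For
  both kinds of tableaux, each box strictly between the first box and
  the pivot is old, and each box after the pivot may be old or new,
  except that a tied box must be new.  For KOG-tableaux this follows
  as in Lemma~\ref{lem:tab}: once the pivot has been passed, the
  smallest and largest entries so far are distinct, so consecutive
  boxes with opposite marks have different entries.  Hence the boxes
  other than the first box and the pivot contribute the same factor to
  both counts.  Let $S \in \Z[z]$ be the sum of these factors over all
  choices of pivot and marks.

  In a KOG-tableau the pivot is new, so $T = bz + z^2 S$.  In a marked
  tableau the common entry before the pivot may be primed or unprimed.
  The pivot must be new if it has the same mark as this entry, and may
  be old or new otherwise.  Therefore $M_\theta = 2bz + z(2z-1) S =
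  D(T)$.
\end{proof}

\begin{example}\label{ex:B}
  For $\la = (6,4,1)$ and $\nu = (7,6,3,1)$, the rim $\theta$ has two
  components, each with three boxes and one turn.  By (\ref{eqn:arm})
  we have $M_\theta = z(2z-1)^2(z-1)^3$, so $B_\theta = 2z^6 - 7z^5 +
  9z^4 - 5z^3 + z^2$.  The value $c^\nu_{\la,5} = -7$ agrees with the
  seven tableaux listed in \cite[\S 4]{buch.ravikumar}.
\end{example}

\section{Lagrangian Grassmannians}\label{sec:typeC}

Let $X = \LG(n,2n)$ and let $\la$ be a strict partition with $r$ parts
and $\la_1 \leq n$.  We define $\cO^\la$, $\Phi$, $P$, and $L$ as in
section~\ref{sec:typeB}.  The identities (\ref{eqn:phi}) and
(\ref{eqn:key}) rest only on section~\ref{sec:ktheory}, so they remain
true.  The difference is that the zero scheme in $P$ is now reduced.

\begin{prop}\label{prop:keyC}
  We have $\ga(V)\, \cO^\la = \Phi\bigl( x^\la \prod_{i=1}^{r} v(x_i)
  \prod_{i=1}^{r+1} h(x_i) \bigr)$.
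\end{prop}
\begin{proof}
  As in Lemma~\ref{lem:zeroB}, the zero scheme $Z$ of $L \otimes V/U_r
  \to \cO_P$ has support $Y_{r+1}$.  Use the same local description,
  with a symplectic basis $e_1,\dots,e_m$, $e'_1,\dots,e'_m$ of
  $U_r^\perp/U_r$.  Now $u_i = e_i + \sum_j t_{ij}\, e'_j$, where
  $(t_{ij})$ is an arbitrary symmetric matrix, and the ideal of $Z$ is
  $(t_{11}, t_{21}, \dots, t_{m1})$.  Thus $Z$ is reduced of
  codimension $m$, and $\Lambda_{V/U_r}(L) = [\cO_{Y_{r+1}}]$ by (K1).
  Insert this in (\ref{eqn:key}), multiply by $\prod_{i \leq r}
  x_i^{\la_i-1}$, and push forward to $X$.  The claim follows because
  $h(x) = 1 + x \cdot \frac{z-1}{1-zx}$.
\end{proof}

A box of the form $(i,i)$ is called {\em diagonal}.  The only diagonal
box that a rim $\theta = \nu/\la$ can contain is $(r+1,r+1)$, and this
is then its first box.  For a non-empty rim, let $C_\theta$ be the
total weight of the markings in which no diagonal box is primed.

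\begin{prop}\label{prop:genC}
  The polynomial $\sum_{p \geq 1} c^\nu_{\la,p}\, z^p$ equals
  $C_{\nu/\la}$ if $\nu/\la$ is a non-empty rim, and is zero for all
  other $\nu$.
\end{prop}
\begin{proof}
  Proposition~\ref{prop:keyC} and Lemma~\ref{lem:strips}, now with
  $k=r$, give (\ref{eqn:twostrips}) with the extra condition
  $\ka_{r+1} = 0$.  For the corresponding marking this means that no
  diagonal box is primed.  So $\ga(V)\, \cO^\la = \cO^\la + w \sum_\nu
  C_{\nu/\la}\, \cO^\nu$, summed over non-empty rims.  The case $\la =
  \emptyset$ reads $\ga(V) = 1 + w \sum_{p \geq 1} z^p \cO^p$, and the
  result follows.
\end{proof}

We can therefore write $c^\nu_{\la,p} = \cC(\nu/\la,p)$ for $\la
\subset \nu$, and we set $\cC(\theta,p) = \delta_{\theta,\emptyset}$
for $p \leq 0$.  As before, $a$ is the size of the north-east arm.

\begin{thm}[Buch and Ravikumar]\label{thm:C}
  Let $p>0$.  Then $\cC(\theta,p) = 0$ unless $\theta$ is a non-empty
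  rim, in which case the following identities hold.\smallskip

  \noindent{\rm(i)} If $\wh\theta = \emptyset$ and $\theta$ has a
  diagonal box, then $\cC(\theta,p)$ is $\delta_{p,a}$ for a row and
  $\delta_{p,a} - \delta_{p,a-1}$ for a column.\smallskip

  \noindent{\rm(ii)} If $\wh\theta = \emptyset$ and $\theta$ has no
  diagonal box, then $\cC(\theta,p) = 2\delta_{p,a} -
  \delta_{p,a-1}$.\smallskip

  \noindent{\rm(iii)} If the arm is attached, then $\cC(\theta,p) =
  \cC(\wh\theta,p-a) - \cC(\wh\theta,p-a+1)$.\smallskip

  \noindent{\rm(iv)} In the remaining case,
  \[
    \cC(\theta,p) = \begin{cases}
      2\,\cC(\wh\theta,p-1) - 2\,\cC(\wh\theta,p) & \text{if $a=1$;} \\
      2\,\cC(\wh\theta,p-a) - 3\,\cC(\wh\theta,p-a+1)
      + \cC(\wh\theta,p-a+2) & \text{if $a>1$.}
    \end{cases}
  \]
\end{thm}
\begin{proof}
  We take coefficients of $z^p$ in Proposition~\ref{prop:genC}.  In
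  case (i) only one marking is allowed.  Its weight is $z^a$ for a
  row, and $z^{a-1}(z-1)$ for a column with $a>1$.  In case (ii) we
  have $C_\theta = M_\theta$, which is given by (\ref{eqn:straight}).
  If $\wh\theta \neq \emptyset$, then the diagonal condition concerns
  only the first box of $\wh\theta$, so the proof of (\ref{eqn:arm})
  gives $C_\theta = q\, C_{\wh\theta}$.  This is (iii) and (iv).
\end{proof}

The {\em KLG-tableaux\/} of \cite{buch.ravikumar} are the marked
tableaux with no primed entry in a diagonal box.  By
Lemma~\ref{lem:tab} their total weight is $C_\theta$, so
Proposition~\ref{prop:genC} also gives the second form of the rule.

\begin{cor}[Buch and Ravikumar]\label{cor:C}
  For $X = \LG(n,2n)$, the number of KLG-tableaux of shape $\nu/\la$
  and content $\{1,\dots,p\}$ is $(-1)^{|\nu/\la|-p}\, c^\nu_{\la,p}$.
\end{cor}

\begin{example}
  The rim of Example~\ref{ex:B} starts with a column of two boxes, the
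  lower of which is diagonal.  Hence $C_\theta = z(2z-1)(z-1)^4$.  The
  coefficient of $z^5$ is $-9$, in agreement with the nine tableaux
  listed in \cite[\S 5]{buch.ravikumar}.
\end{example}

\end{document}
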